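# A short proof of the Katayama–Fujisawa error bound for sparse robust regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katayama and Fujisawa bounded the error of every iterate of an algorithm that alternates between an adaptive Lasso and the thresholding of outliers. We derive their bound from one linear identity and one sign observation. The proof halves both the contraction factor and the statistical constant, and the new constants are optimal. The same identity gives their support recovery theorem under fewer assumptions. We also treat a case that the original argument does not cover, in which the preliminary estimator depends on the noise.

## 1. The theorem

### Setting

Consider the model
$$y=X\beta^*+\sqrt n\,\gamma^*+\varepsilon .$$
The fixed $n\times p$ matrix $X$ has rows $x_i^\top$ and columns of Euclidean norm $\sqrt n$. Let $S^*$ and $G^*$ be the supports of $\beta^*$ and $\gamma^*$, and put $s=|S^*|$. We write $\|\cdot\|$ for the Euclidean norm and $X_I$ for the submatrix with rows in $I$. Empty maxima are $0$ and empty minima are $\infty$.

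A preliminary estimator, or *pilot*, $(\tilde\beta,\tilde\gamma)$ has supports $S$ and $G$. For a constant $R>0$, define the weights
$$w_j=\max\{1/|\tilde\beta_j|,\,1/R\}\quad(j\in S),\qquad v_i=\min\{1/|\tilde\gamma_i|,\,R\}\quad(i\in G).$$
Given tuning parameters $\lambda,\mu>0$ and a thresholding function $\Theta$, the algorithm computes, for $k\ge1$,
$$\sqrt n\,\gamma_i^{k-1}=\begin{cases}\Theta(y_i-x_i^\top\beta^{k-1};\mu v_i),&i\in G,\\ 0,&i\notin G,\end{cases}$$
$$\beta^k\in\operatorname*{argmin}_{\operatorname{supp}\beta\subseteq S}\ \frac1{2n}\|y-\sqrt n\,\gamma^{k-1}-X\beta\|^2+\lambda\sum_{j\in S}w_j|\beta_j|.$$

Fix $C>\sqrt2$, and put
$$t=C\sigma\sqrt{\frac{\log p}{n}},\qquad N=\max_{j\in S}\sum_{i\in G}|x_{ij}|.$$
The hypotheses are as follows.

* **(H1)** The errors are independent, and $\mathbb E e^{\theta\varepsilon_i}\le e^{\theta^2\sigma^2/2}$ for all real $\theta$.
* **(H2)** $|\Theta(z;\tau)-z|\le\tau$ for all $z$ and all $\tau>0$.
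* **(H3)** There are a constant $\kappa>0$ and a positive sequence $a=a_n\to0$ such that every nonzero entry of $\beta^*$ and $\gamma^*$ exceeds $a$ in absolute value, and the following event $\Omega$ has probability tending to one:
$$\|\tilde\beta-\beta^*\|+\|\tilde\gamma-\gamma^*\|\le a,\qquad \|Xh\|^2\ge n\kappa\|h\|^2\ \text{ whenever }\|h\|_0\le|S|.$$
* **(H4)** $\lambda\ge2Rt$ and $R\mu N\le nt$.

These are the hypotheses of Theorem 1 of Katayama and Fujisawa [1], with $(\lambda,\mu,R,a)=(\lambda_\beta,\lambda_\gamma,R_w,\tilde Ca_{n,1})$. They also assume that the errors are identically distributed and that $\Theta(z;\tau)=0$ for $|z|\le\tau$. We need neither assumption.

Finally, put
$$\delta=\max_{|I|\le|G|}\ \sup_{0<\|h\|_0\le|S|}\frac{\|X_Ih\|^2}{n\|h\|^2},\qquad \bar w=\max_{j\in S^*}w_j,$$
$$q=\frac\delta\kappa,\qquad b=\frac{\sqrt s\,\lambda\,(R^{-1}+\bar w)}{\kappa}.$$

### The known result

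Theorem 1 of [1] states that, with probability tending to one, for any $k\ge1$ and any initial value,
$$\|\beta^k-\beta^*\|\le(2q)^k\|\beta^{\rm init}-\beta^*\|+2b\sum_{i=0}^{k-1}(2q)^i. \tag{KF}$$
The proof in [1, §5.2] establishes this on $\Omega\cap E$, where
$$E=\Big\{\max_{j\in S}|\xi_j|\le t\Big\},\qquad \xi_j=\frac1n\sum_{i\notin G}x_{ij}\varepsilon_i .$$
That proof uses three conventions, which are not repeated in the statement of the theorem.

* **(C1)** Coordinates outside $S$ are deleted throughout. In particular, $\beta^0$ is the restriction of $\beta^{\rm init}$ to $S$.
* **(C2)** The pilot is held fixed when the tail bound for the noise is applied. We use only that $G$ is independent of $\varepsilon$.
* **(C3)** $p\to\infty$.

We prove the theorem under the same conventions. Section 3.3 shows that it is false if either (C1) or (C2) is simply dropped.

### What is new

**Theorem 1.** *Assume (H1)–(H4) and (C1). On $\Omega\cap E$, simultaneously for all $k\ge1$ and all initial values,*
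$$\|\beta^k-\beta^*\|\le q^k\|\beta^{\rm init}-\beta^*\|+b\sum_{i=0}^{k-1}q^i. \tag{1}$$
*Under (C2), $\mathbb P(E^c)\le2p^{1-C^2/2}$. Hence, under (C1)–(C3), both (1) and (KF) hold with probability tending to one.*

The only earlier proof of (KF) that I know is the original one. It compares the objective at $\beta^k$ and at $\beta^*$, and splits the resulting bound into four terms that are estimated separately. It then uses the triangle inequality on the penalty, cancels $\ell_1$ norms of the error, and converts what remains to $\ell_2$.

The proof below instead writes the iteration as the identity (2) and takes one inner product. Objective values, penalty differences and $\ell_1$ norms of the error never appear. The comparison of objective values is also where [1] loses the factor 2. Support recovery, which in [1, §5.3] needs a separate case analysis of $\Theta$, follows from the same identity.

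**Credit.** The outlier model with general thresholding comes from She and Owen [2], and adaptive weights from Zou [3]. The rewriting of the residuals on $G$ and the noise estimate are as in [1]. Pairing the Lasso optimality conditions with the error is a standard device; see Koltchinskii, Lounici and Tsybakov [4], Huang and Zhang [5, Lemma 1], and van de Geer [6, §1.3]. No result of these papers is assumed below.

## 2. Proof of Theorem 1

Work on $\Omega$. There $S^*\subseteq S$ and $G^*\subseteq G$, since a missed coordinate would make the pilot's error exceed $a$. Delete the columns outside $S$, and set
$$\Delta^k=\beta^k-\beta^*,\qquad \Sigma=X^\top X/n,\qquad H=X_G^\top X_G/n .$$
By definition, $\Sigma\succeq\kappa I$ and $0\preceq H\preceq\delta I$.

**The identity.** By (H2), the outlier step replaces each response in $G$ by its fitted value, up to an error $|u_i|\le R\mu$:
$$y_i-\sqrt n\,\gamma_i^{k-1}=\begin{cases}x_i^\top\beta^{k-1}+u_i,&i\in G,\\ x_i^\top\beta^*+\varepsilon_i,&i\notin G.\end{cases}$$
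Substituting this into $c:=X^\top(y-\sqrt n\,\gamma^{k-1}-X\beta^k)/n$ gives
$$\boxed{\ \Sigma\Delta^k=H\Delta^{k-1}+e-c\ } \tag{2}$$
where $e=\xi+X_G^\top u/n$. Thus $\|e\|_\infty\le\eta:=\max_{j\in S}|\xi_j|+R\mu N/n$. On $E$, (H4) gives $\eta\le2t\le\lambda/R\le\lambda w_j$ for every $j\in S$.

**The sign.** The first-order conditions for the Lasso solution $\beta^k$ are
$$|c_j|\le\lambda w_j,\qquad c_j\beta_j^k=\lambda w_j|\beta_j^k|.$$
For $j\notin S^*$ we have $\Delta_j^k=\beta_j^k$, so $(e_j-c_j)\Delta_j^k\le(\eta-\lambda w_j)|\beta_j^k|\le0$. For the remaining $s$ coordinates, $|e_j-c_j|\le\eta+\lambda\bar w$. Take the inner product of (2) with $\Delta^k$, drop the nonpositive terms, and apply Cauchy–Schwarz:
$$\kappa\|\Delta^k\|^2\le\langle\Delta^k,\Sigma\Delta^k\rangle\le\Big(\delta\|\Delta^{k-1}\|+\sqrt s\,(\eta+\lambda\bar w)\Big)\|\Delta^k\|. \tag{3}$$
Since $\eta\le\lambda/R$, we get $\|\Delta^k\|\le q\|\Delta^{k-1}\|+b$. Iterating from $\|\Delta^0\|\le\|\beta^{\rm init}-\beta^*\|$ proves (1).

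**The probability.** By (H1) and (C2), $\mathbb E[e^{\theta\xi_j}\mid G]\le e^{\theta^2\sigma^2/(2n)}$ for each of the $p$ original columns. Markov's inequality with $\theta=\pm nt/\sigma^2$ and a union bound give
$$\mathbb P(E^c)\le2p\,e^{-nt^2/(2\sigma^2)}=2p^{1-C^2/2}.\qquad\blacksquare$$

## 3. Further consequences of the identity

Nothing in this section is needed for Theorem 1. We start with two observations that hold for an arbitrary pilot, including one computed from $y$.

First, the derivation of (3) used $E$ and (H4) only to obtain $\eta\le\lambda w_j$ for $j\in S\setminus S^*$. On $\Omega$, these weights satisfy $w_j\ge1/|\tilde\beta_j|\ge1/a$. Therefore
$$\text{(3) holds on }\Omega\text{ for all }k\ge1\text{ whenever }a\eta\le\lambda. \tag{4}$$

Second, let $\zeta=\max_{j\le p}|n^{-1}\sum_{i=1}^nx_{ij}\varepsilon_i|$. Adding and subtracting the rows in $G$ gives
$$\eta\le\zeta+\frac Nn\big(\|\varepsilon\|_\infty+R\mu\big). \tag{5}$$
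Neither $\zeta$ nor $\|\varepsilon\|_\infty$ involves the pilot. The tail computation of Section 2 gives, for every $L>0$,
$$\mathbb P\Big(\zeta>L\sigma\sqrt{\tfrac{\log p}n}\Big)\le2p^{1-L^2/2},\qquad \mathbb P\big(\|\varepsilon\|_\infty>2\sigma\sqrt{\log n}\big)\le\frac2n. \tag{6}$$

### 3.1 Pilots computed from the same data

The pilots proposed in [1, §3.3] are computed from $y$, so (C2) need not hold for them. When $N$ is not too large, the factor 2 that we saved pays for this dependence.

**Theorem 2.** *Assume (H1)–(H4), (C1) and (C3), and let the pilot be arbitrary. Suppose that $N\le C\sqrt{n\log p/\log n}$ with probability tending to one. Then, with probability tending to one, (1) holds with $2b$ in place of $b$, for all $k\ge1$ and all initial values. In particular, (KF) holds.*

*Proof.* By (5), (6) and (H4), with probability tending to one,
$$\eta\le t+2t+t\le2\lambda/R.$$
Since eventually $a\le R/2$, (4) applies. Then (3) gives $\|\Delta^k\|\le q\|\Delta^{k-1}\|+2b$. ∎

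Example B below shows that the condition on $N$ is sharp up to a constant factor.

### 3.2 Support recovery

**Theorem 3.** *Assume (H1)–(H3) and (C1), with $p\ge2$, $s\ge1$ and an arbitrary pilot. Suppose also that:*

1. *$\max_{i,j}|x_{ij}|=O(1)$, and $\min_{j\in S^*}|\beta_j^*|$ is bounded away from zero;*
2. *$\max(|S|,|G|)\le m$ with probability tending to one, where $m=m_n\ge1$, $m^2=o(n)$ and $a\sqrt{ms}\to0$;*
3. *$\lambda\ge C_\beta\sqrt{(\log p)/n}$ and $\mu\le C_\gamma\sqrt{n\log p}/m$ for positive constants $C_\beta,C_\gamma$;*
4. *$q^{k_0}\|\beta^{\rm init}-\beta^*\|=O_P(\sqrt s\,\lambda)$ for some $k_0\ge1$.*

*Then $\mathbb P(\operatorname{supp}\beta^k\subseteq S^*\text{ for all }k>k_0)\to1$.*

This is Theorem 2 of [1] without its assumptions $\log p=O(\log n)$ and $\sqrt{\log n}=o(\sqrt n\min_{i\in G^*}|\gamma_i^*|)$. It needs neither (C2) nor (C3).

*Proof.* With probability tending to one,
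$$N=O(m),\qquad \bar w=O(1),\qquad \delta\le\max_{i,j}x_{ij}^2\cdot m^2/n=o(1).$$
Since $m\log n=o(n)$, (5) and (6) give
$$\eta=O_P\big(\lambda+m\sqrt{\log n}/n\big)=O_P(\sqrt m\,\lambda).$$
Put $r=\sqrt{ms}\,\lambda$, so that $r=o(\lambda/a)$. By (4), inequality (3) holds for all $k$ with probability tending to one. Iterating it, and then applying it once more, gives
$$\sup_{k\ge k_0}\|\Delta^k\|=O_P(r),\qquad \sup_{k>k_0}\langle\Delta^k,\Sigma\Delta^k\rangle=O_P(r^2).$$
Because $\Sigma$ has unit diagonal, Cauchy–Schwarz gives $\|\Sigma\Delta^k\|_\infty\le\langle\Delta^k,\Sigma\Delta^k\rangle^{1/2}$. So (2) yields $\|c\|_\infty=O_P(r)=o_P(\lambda/a)$, uniformly in $k>k_0$. But a nonzero $\beta_j^k$ with $j\notin S^*$ would require $|c_j|=\lambda w_j\ge\lambda/a$. ∎

### 3.3 Sharpness, and why the conventions are needed

All three examples use the following model. Let $p=n$, and let $X$ have entries $\pm1$ with first column all ones. Take standard Gaussian errors, $\sigma=1$, $C=2$, $R\ge1$, and hard thresholding. For a nonempty set $G$ specified in each example, let
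$$\tilde\beta=\beta^*=(1,0,\dots,0)^\top,\qquad\gamma^*=0,\qquad\tilde\gamma=-n^{-1}\mathbf 1_G,$$
$$\lambda=2Rt,\qquad\mu=\frac{nt}{R|G|}.$$
Then (H1)–(H4) hold with $a=n^{-1/2}$ and $\kappa=1$. We have $N=|G|$, $q=|G|/n$, $t=2\sqrt{(\log n)/n}$ and $b=\lambda(1+1/R)$. Identity (2) becomes the scalar recursion
$$\Delta^k=q\Delta^{k-1}+e-c,\qquad|e-\xi_1|\le t,\qquad|c|\le\lambda. \tag{7}$$

**A. The constants in (1) are optimal.** Fix $G$ of size $\lfloor n/4\rfloor$, and take $\Delta^0\in[-\frac12,0]$. On $E$, for large $n$, (1) gives $|\Delta^k|<1$. Hence $\beta_1^k>0$ and $c=\lambda$. Since $|e|\le\lambda/R$, (7) gives $\Delta^k\le q\Delta^{k-1}-\lambda(1-1/R)$, and so
$$|\Delta^k|\ge q^k|\Delta^0|+\frac{R-1}{R+1}\,b\sum_{i=0}^{k-1}q^i.$$
Here $b\to0$, and $R$ may be any large constant. Taking $\Delta^0=-\frac12$ and $\Delta^0=0$ in turn shows that neither $q$ nor $b$ in (1) can be multiplied by a universal constant less than one.

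**B. Convention (C2) cannot be dropped.** Take $R=1$ and $\beta^{\rm init}=\beta^*$. Let $G$ index the $\lfloor100\sqrt n\rfloor$ smallest responses. Then $N$ is at most 50 times the bound in Theorem 2. For large $n$, the right side of (KF) is at most $8t/(1-2q)<9t$.

The number of errors below $-\frac12\sqrt{\log n}$ is binomial with mean $n^{7/8+o(1)}$. By Chebyshev's inequality, it exceeds $|G|$ with probability tending to one. Together with (6), this gives, with probability tending to one,
$$\xi_1=\frac1n\sum_{i=1}^n\varepsilon_i-\frac1n\sum_{i\in G}\varepsilon_i\ge-t+\frac{|G|\sqrt{\log n}}{2n}\ge23t.$$
By (7), $\Delta^k\ge q\Delta^{k-1}+20t$. Hence $\Delta^k\ge20t$, and (KF) fails for every $k\ge1$.

**C. Convention (C1) cannot be dropped.** Take $R=1$, fix $G$ of size $\lfloor n/4\rfloor$, and let the rows of $X$ in $G$ be all ones. Suppose that the first outlier step uses all coordinates of $\beta^{\rm init}=\beta^*+\mathbf 1$. For $k=1$, the term $q\Delta^0$ in (7) is then replaced by $qp$, so $\Delta^1=qp+O_P(t)$. The right side of (KF) is only $2q\sqrt p+8t$.

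This last failure is confined to the first few iterations. In the general setting without (C1), and with $S$ nonempty, only the term $H\Delta^0$ in (2) changes. It becomes $n^{-1}\sum_{i\in G}(x_i)_S\,x_i^\top h$, where $h=\beta^{\rm init}-\beta^*\in\mathbb R^p$. Splitting $h$ into $M=\lceil p/|S|\rceil$ blocks of at most $|S|$ coordinates bounds the norm of this term by $\delta\sqrt M\|h\|$. So (1) holds on $\Omega\cap E$ with its first term multiplied by $\sqrt M$. In particular, (KF) still holds there for all $k\ge\max(1,\log_4M)$.
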